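\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\DD}{D^{\Delta}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
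\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title{An integral form of the $\DD$-pair biset category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Boltje, Bouc and Y\i lmaz have described diagonal $p$-permutation functors in terms of $\DD$-pair bisets, provided that the coefficient ring is a domain containing the inverses of all $p'$-integers and all roots of unity of $p'$-order. We give a description that holds over every commutative ring, and also for $p$-permutation functors that are not diagonal. Its morphisms are virtual characters of $p'$-groups with values in Burnside groups of $\DD$-pair bisets. We determine the rings over which the original description holds compatibly with the underlying $p$-groups; over $\ZZ$ it fails for every equivalence. We also classify the simple diagonal $p$-permutation functors over an algebraically closed field of any characteristic, and we find, for every ring, the groups with non-zero essential algebra.
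\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of prime characteristic $p$, and $R$ is a non-zero commutative ring of coefficients. For finite groups $G$ and $H$, let $T(H,G)$ be the Grothendieck group, for direct sums, of the $p$-permutation $(kH,kG)$-bimodules, and let $T^\Delta(H,G)$ be the subgroup spanned by those that are projective on both sides. Extending scalars to $R$ and composing by tensor product gives two categories $Rpp_k\supseteq Rpp_k^\Delta$ on the class of finite groups. Their $R$-linear functors to $R$-modules are the $p$-permutation functors of Ducellier (\cite{Du}) and the diagonal $p$-permutation functors of Bouc and Y\i lmaz (\cite{BY1}, \cite{BY2}). They form abelian categories $\calF_{Rpp_k}$ and $\calF^\Delta_{Rpp_k}$. The second one underlies functorial equivalence of blocks, which for $R=\ZZ$ is a slight weakening of $p$-permutation equivalence.

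The known structure theorems for $\calF^\Delta_{Rpp_k}$ assume that all $p'$-integers are invertible in $R$. Under this assumption, the groups with non-zero essential algebra are the groups $L\rtimes\langle u\rangle$, where $(L,u)$ is a {\em $\DD$-pair}: a finite $p$-group with an automorphism of $p'$-order (\cite{BY3}). The simple functors have been classified over algebraically closed fields of characteristic $0$ or $p$ (\cite{BY2}, \cite{BY3}). Recently, Boltje, Bouc and Y\i lmaz introduced a category $\overline{R\calP^\Delta}$ of $\DD$-pairs and bisets. They proved that its functor category is equivalent to $\calF^\Delta_{Rpp_k}$ if, in addition, $R$ is a domain containing all roots of unity of $p'$-order (\cite[Corollary~11.7]{BBY}).

The aim of this paper is to remove all hypotheses on $R$. We define a category $\calC^\Delta$ over $\ZZ$ whose objects are finite $p$-groups $L$ with an action of a $p'$-group $U$. A morphism is a virtual character with values in Burnside groups of diagonal $\DD$-pair bisets, and composition is a convolution, see Section~\ref{sec systems}. Our main result, Theorem~\ref{thm main}, has three parts. First, {\em for every $R$}, the category $\calF^\Delta_{Rpp_k}$ is equivalent to the category of $R$-linear functors on $R\calC^\Delta$, and allowing all bisets gives the same for $\calF_{Rpp_k}$. Second, $\calF^\Delta_{Rpp_k}$ is equivalent to the functor category of $\overline{R\calP^\Delta}$, compatibly with the underlying $p$-groups, {\em if and only if}, for every $p'$-integer $n$, the ring $R$ contains $1/n$ and a root of the cyclotomic polynomial $\Phi_n$. Third, if some prime $q\neq p$ is not invertible in $R$, there is no $R$-linear equivalence between these two categories at all. So the theorem of \cite{BBY} is false over $\ZZ$, and a change of category is unavoidable. The compatibility condition in the second part cannot be omitted, see Remark~\ref{rem Q}.

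On the way we settle the cases not covered by \cite{BY3}. Theorem~\ref{thm simple} classifies the simple diagonal $p$-permutation functors over an algebraically closed field of any characteristic $q$. For $q\neq 0,p$, two new parameters appear: a $q$-group of outer automorphisms, and a class in its Schur multiplier. Theorem~\ref{thm essential} determines, for every $R$, the groups with non-zero essential algebra.

Several ingredients come from earlier work. Besides the bisets of \cite{BBY}, we use the induction theorem of Boltje and K\"ulshammer (\cite{BK}), as is done in \cite{BY3}, and the description by Boltje and Monteiro (\cite{BM}) of the $p$-permutation modules of a group with a normal Sylow $p$-subgroup. Our composition formula extends \cite[Theorem~10.3]{BBY}, with a different proof, and is related to the character formula for diagonal bimodules in \cite[Section~2]{BY2}. The graded bimodules of Section~\ref{sec twisted} are equivariant vector bundles under convolution, as in Lusztig's work (\cite{Lu}), and subgroups with $2$-cocycles play a similar role in Ostrik's (\cite{Os}). Condition (ii) in Definition~\ref{def essential} has a counterpart for fibered bisets, due to Boltje and Co\c skun (\cite[Corollary~10.13]{BC}).

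\begin{notation}\label{not basic}
(a) We write ${}^xH=xHx^{-1}$ and $H^x=x^{-1}Hx$. Let $\mu\subset\CC$ be the group of roots of unity of $p'$-order, and set $\Lambda:=\ZZ_{(p)}[\mu]$. We identify $\mu$ with the group of roots of unity of $k$. Modules are finite dimensional, and $\chi_X$ is the Brauer character of $X$. For a $p'$-group $S$, the ring of virtual characters is denoted by $\ch(S)$.

\smallskip
(b) For an $R$-linear category $\calA$, let $\Fun(\calA)$ be the category of $R$-linear functors from $\calA$ to $R$-modules, and let $\calA^+$ be obtained from $\calA$ by adjoining finite direct sums and images $(x,e)$ of idempotents $e\in\End(x)$. A morphism {\em factors through} a class of objects if it is a sum of composites passing through objects of the class. The class {\em generates} $\calA$ if all identity morphisms factor through it. In that case the full subcategory $\calA'$ on the class satisfies $\calA'^+\simeq\calA^+$, and restriction $\Fun(\calA)\to\Fun(\calA')$ is an equivalence. Generation is preserved by extension of scalars.

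\smallskip
(c) The superscript $\bullet$ stands either for $\Delta$ or for nothing.
\end{notation}

\section{$\DD$-systems}\label{sec systems}

In this section we recall the biset categories of \cite{BBY} and define the categories that will replace them. We use Glauberman's Lemma (\cite[Lemma~3.24]{Is1}) in the following form. Suppose that a $p'$-group $S$ acts on a $p$-group $P$, and that $P\rtimes S$ acts on a set on which $P$ is transitive. Then the $S$-fixed points form one non-empty orbit of the fixed point group $P^S$.

\begin{notation}
(a) Let $(P,s)$ be a $\DD$-pair. A {\em $(P,s)$-set} is a finite $P\rtimes\langle s\rangle$-set whose $P$-orbits are all $s$-stable. The transitive ones are the sets $P/Q$ with $Q$ an $s$-invariant subgroup, taken up to $P^s$-conjugacy (\cite[Corollary~3.8]{BBY}). By Glauberman's Lemma, forgetting the action of $s$ identifies their Grothendieck group $B(P,s)$ with a subgroup of the Burnside group $B(P)$. This subgroup is spanned by the $[P/Q]$ for which the conjugacy class of $Q$ is $s$-stable.

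\smallskip
(b) An {\em $((M,v),(L,u))$-biset} $\Omega$ is an $(M\times L,(v,u))$-set. It is {\em diagonal} if $M$ and $L$ both act freely. If $\Omega'$ is an $((N,w),(M,v))$-biset, the composition $\Omega'\times_{M,v}\Omega$ is the union of those $(N,L)$-orbits of $\Omega'\times_M\Omega$ that contain the class of a pair $(\omega',\omega)$ with $\omega'$ fixed by $(w,v)$ and $\omega$ fixed by $(v,u)$ (\cite[Definition~4.5]{BBY}). This gives a category $R\calP$ on the $\DD$-pairs, with morphism modules $R\otimes B(M\times L,(v,u))$. The diagonal bisets span a subcategory $R\calP^\Delta$.

\smallskip
(c) An isomorphism $x\colon(L,u)\to(L',u')$ of pairs gives the transitive biset $\Iso_x$ with stabilizer $\{(x(l),l)\mid l\in L\}$. If $y\colon(M,v)\to(M',v')$ is another one, then
\begin{equation}\label{eq iso}
\Iso_y\circ[(M\times L)/Q]\circ\Iso_x^{-1}=[(M'\times L')/(y\times x)(Q)]\,,
\end{equation}
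because the ordinary composition of these bisets is transitive. In particular $\Iso_v\circ\,\Omega=\Omega\circ\Iso_u$ for every morphism $\Omega\colon(L,u)\to(M,v)$. So the elements $\Omega-\Iso_v\circ\,\Omega$ span an ideal of $R\calP^\bullet$, and we denote the quotient by $\overline{R\calP^\bullet}$. For $\bullet=\Delta$ this is the category of \cite[Definition~11.3]{BBY}.
\end{notation}

\begin{definition}\label{def Ch}
A {\em $\DD$-system}, or simply a {\em system}, is a pair $(P,S)$ of a finite $p$-group $P$ and a finite $p'$-group $S$ acting on $P$ by automorphisms, not necessarily faithfully. We write $PS:=P\rtimes S$. For $s\in S$, we write $(P,s)$ for the $\DD$-pair given by the action of $s$. For $Q\le P$, let $S_Q$ be the stabilizer in $S$ of the $P$-conjugacy class of $Q$.

Let $\Ch(P,S)$ be the group of functions $f\colon S\to\CC\otimes B(P)$, written $f(s)=\sum_Qf_Q(s)[P/Q]$ with $Q$ running over the subgroups of $P$ up to conjugacy, such that:

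\smallskip
(i) $f(xsx^{-1})={}^xf(s)$ for all $x,s\in S$;

\smallskip
(ii) each $f_Q$ vanishes outside $S_Q$, and restricts to a virtual character of $S_Q$.
\end{definition}

Thus $f(s)\in\CC\otimes B(P,s)$, and
\begin{equation}\label{eq Ch}
\Ch(P,S)\cong\bigoplus_Q\ch(S_Q)\,,
\end{equation}
where $Q$ runs over the subgroups of $P$ up to $PS$-conjugacy.

\begin{definition}\label{def C}
The objects of the category $\calC$ are the systems, and
\[
\Hom_\calC((L,U),(M,V)):=\Ch(M\times L,V\times U)\,.
\]
The composition of $f\colon(L,U)\to(M,V)$ and $g\colon(M,V)\to(N,W)$ is given by
\begin{equation}\label{eq conv}
(g\circ f)(w,u):=\frac1{|V|}\sum_{v\in V}g(w,v)\times_{M,v}f(v,u)\,.
\end{equation}
The identity of $(L,U)$ sends $(v,u)$ to $\sum_x\Iso_x$, summed over the $x\in U$ with $xux^{-1}=v$. The subcategory $\calC^\Delta$ consists of the morphisms whose values are linear combinations of diagonal bisets. We set $R\calC^\bullet:=R\otimes_\ZZ\calC^\bullet$.
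\end{definition}

That (\ref{eq conv}) preserves condition (ii), and that we obtain categories, will follow from Corollary~\ref{cor ff}.

\section{A trace map}

Throughout this section $(P,S)$ is a system. We identify $\Ch(P,S)$ with the Grothendieck group $T(PS)$ of $p$-permutation $kPS$-modules.

\begin{definition}
Let $X$ be a $p$-permutation $kPS$-module and let $Q\le P$. Let $X\{Q\}$ be the image of the endomorphism $\sum_{n\in N_P(Q)/Q}n$ of the Brauer quotient $X[Q]$. It is a module for $N_{PS}(Q)/N_P(Q)\cong S_Q$. We define $\tr(X)\in\Ch(P,S)$ by $\tr(X)_Q:=\chi_{X\{Q\}}$ on $S_Q$.
\end{definition}

Condition (i) holds because $x\in PS$ carries $X\{Q\}$ to $X\{{}^xQ\}$. Note that $X\mapsto X\{Q\}$ is a $k$-linear functor, and that the underlying vector space depends only on the restriction of $X$ to $P$.

\begin{lemma}\label{lem trace}
{\rm (a)} The map $\tr$ is additive and commutes with restriction along group homomorphisms $S'\to S$. For a $kS$-module $Y$, one has $\tr(X\otimes_kY)=\chi_Y\cdot\tr(X)$.

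\smallskip
{\rm (b)} For a finite $PS$-set $\Omega$ and $s\in S$, one has $\tr(k\Omega)(s)=[\Omega_s]$, where $\Omega_s$ is the union of the $s$-stable $P$-orbits of $\Omega$.
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), recall that $k\Omega[Q]$ has basis $\Omega^Q$. The element $\sum n$ annihilates a point of $\Omega^Q$ unless its stabilizer in $N_P(Q)$ equals $Q$. As $P$ is a $p$-group, the latter means that its stabilizer in $P$ equals $Q$. So $k\Omega\{Q\}$ has a basis indexed by the $N_P(Q)$-orbits of points with stabilizer $Q$. These correspond $S_Q$-equivariantly to the $P$-orbits of $\Omega$ isomorphic to $P/Q$.
\end{proof}

By Glauberman's Lemma, every subgroup of $P$ has a $P$-conjugate $Q$ that is $S_Q$-invariant. For such a $Q$, the group $S_Q$ is a complement of $N_P(Q)$ in $N_{PS}(Q)$. For a simple $kS_Q$-module $Y$, inflated to $QS_Q$, set
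\begin{equation}\label{eq basis}
X_{Q,Y}:=\Ind_{QS_Q}^{PS}Y\,.
\end{equation}
By \cite[Theorem~4.1]{BM}, the map $Y\mapsto X_{Q,Y}$ is a bijection from the isomorphism classes of simple $kS_Q$-modules to those of indecomposable $p$-permutation $kPS$-modules with vertex $Q$.

\begin{proposition}\label{prop trace}
The map $\tr\colon T(PS)\to\Ch(P,S)$ is an isomorphism. It sends $X_{Q,Y}$ to the element $\chi_Y$ of the summand $\ch(S_Q)$ in {\rm(\ref{eq Ch})}.
\end{proposition}

\begin{proof}
We have $X_{Q,Y}=\bigoplus_{x\in S/S_Q}x\otimes(k[P/Q]\otimes_kY)$. As a $kP$-module, the summand indexed by $x$ is a multiple of $k[P/{}^xQ]$. By Lemma~\ref{lem trace}, it follows that $X_{Q,Y}\{Q\}\cong Y$, and that $X_{Q,Y}\{Q'\}=0$ unless $Q'$ is $PS$-conjugate to $Q$. So $\tr$ maps a basis to a basis.
\end{proof}

\section{Composition formula}

In this section we show that the trace turns tensor products into the convolution (\ref{eq conv}). The bimodules need not be diagonal. As usual, $(h,g)$ acts on a bimodule by $x\mapsto hxg^{-1}$.

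\begin{theorem}\label{thm composition}
Let $(L,U)$, $(M,V)$ and $(N,W)$ be systems. Let $X$ be a $p$-permutation $(kMV,kLU)$-bimodule and $Y$ a $p$-permutation $(kNW,kMV)$-bimodule. Then
\[
\tr(Y\otimes_{kMV}X)=\tr(Y)\circ\tr(X)\,.
\]
\end{theorem}

\begin{proof}
Set $Z:=Y\otimes_{kM}X$. This is a $p$-permutation module for $(N\times L)\rtimes(W\times V\times U)$, where $V$ centralizes $N\times L$ and
\[
(w,v,u)\cdot(y\otimes x)=wyv^{-1}\otimes vxu^{-1}\,.
\]
The module $Y\otimes_{kMV}X$ is isomorphic to the image of the idempotent $|V|^{-1}\sum_{v\in V}v$ on $Z$. Applying the functors $-\{Q\}$ and taking characters gives
\[
\tr(Y\otimes_{kMV}X)(w,u)=\frac1{|V|}\sum_{v\in V}\tr(Z)(w,v,u)\,.
\]
Fix $s=(w,v,u)$ and let $S:=\langle s\rangle$, which acts on $N$, $M$ and $L$. By Lemma~\ref{lem trace}(a), it suffices to prove
\begin{equation}\label{eq cyclic}
\tr(Y\otimes_{kM}X)(s)=\tr(Y)(s)\times_{M,v}\tr(X)(s)
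\end{equation}
for arbitrary $p$-permutation modules $Y$ of $(N\times M)S$ and $X$ of $(M\times L)S$, with $S$ acting diagonally on the tensor product.

Both sides of (\ref{eq cyclic}) are additive in $X$ and in $Y$. Since $S$ is cyclic, every irreducible character of a subgroup extends to a linear character of $S$. So each module (\ref{eq basis}) is a permutation module tensored with a linear character of $S$. Tensoring $X$ or $Y$ with such a character $\lambda$ multiplies both sides by $\lambda(s)$. We may therefore assume that $Y=k\Omega'$ and $X=k\Omega$ are permutation modules. By Lemma~\ref{lem trace}(b), the claim becomes
\[
(\Omega'\times_M\Omega)_s=\Omega'_s\times_{M,v}\Omega_s\,.
\]
The $N\times L$-orbits on $\Omega'\times_M\Omega$ correspond to the $N\times M\times L$-orbits on $\Omega'\times\Omega$. By Glauberman's Lemma, such an orbit is $s$-stable if and only if it contains a pair $(\omega',\omega)$ with both entries fixed by $s$. This is the condition defining the right hand side.
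\end{proof}

\begin{corollary}\label{cor ff}
Definition~\ref{def C} defines categories $\calC$ and $\calC^\Delta$. The assignment $(L,U)\mapsto LU$, with $\tr^{-1}$ on morphisms, is a fully faithful functor $\calC^\bullet\to\ZZ pp_k^\bullet$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop trace} and Theorem~\ref{thm composition}, the trace is bijective on morphisms and preserves composition. It matches the diagonal parts, since $X_{Q,Y}$ has vertex $Q$. The $(L,L)$-orbits of $LU$ are the cosets $Lx\cong\Iso_x$ with $x\in U$, and $Lx$ is $(v,u)$-stable if and only if $xux^{-1}=v$. So $\tr(kLU)$ is the stated identity morphism.
\end{proof}

From now on we identify a system $(L,U)$ with the object $LU$ of $\ZZ pp_k^\bullet$.

\section{An equivalence of categories}

We first pass from systems to all finite groups. Then we compare $\calC^\bullet$ with $\overline{\Lambda\calP^\bullet}$.

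\begin{lemma}\label{lem generation}
Let $G$ be a finite group.

\smallskip
{\rm (a)} Suppose that the trivial module is, in $R\otimes T(G)$, a linear combination of $p$-permutation modules induced from subgroups $H_i$. Then the identity of $G$ in $Rpp_k^\Delta$ factors through the groups $H_i$.

\smallskip
{\rm (b)} The identity of $G$ in $\ZZ pp_k^\Delta$ factors through the subgroups of $G$ that have a normal Sylow $p$-subgroup.
\end{lemma}

\begin{proof}
(a) We have $kG\cong\Ind_{\Delta(G)}^{G\times G}k$. For a $p$-permutation $kH$-module $X$ with $H\le G$, we have
\[
\Ind_{\Delta(G)}^{G\times G}\Ind_H^GX\cong kG\otimes_{kH}\bigl(\Ind_{\Delta(H)}^{H\times H}X\bigr)\otimes_{kH}kG\,,
\]
and the three factors are diagonal $p$-permutation bimodules.

(b) Apply \cite[Theorem~3.3]{BK}, restated in \cite[Section~3]{BY3}, to the trivial module. It shows that $k$ is an integral linear combination of $p$-permutation modules induced from subgroups $H$ such that $H/O_p(H)$ is an elementary $p'$-group. Now use (a).
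\end{proof}

\begin{theorem}\label{thm all rings}
For every $R$, evaluation at the groups $L\rtimes U$ is an equivalence
\[
\calF^\bullet_{Rpp_k}\longrightarrow\Fun(R\calC^\bullet)\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem generation}(b) and the Schur--Zassenhaus theorem, the groups $LU$ generate $\ZZ pp_k^\Delta$, hence also $\ZZ pp_k$. The result follows from Corollary~\ref{cor ff}.
\end{proof}

If a $p'$-group $K$ acts on $L$ and commutes with $u$, then $e_K:=|K|^{-1}\sum_{x\in K}\Iso_x$ is an idempotent endomorphism of $(L,u)$ in $\Lambda\calP^\Delta$.

\begin{proposition}\label{prop split}
There is a fully faithful functor $\Lambda\calC^\bullet\to(\Lambda\calP^\bullet)^+$ with
\[
(L,U)\longmapsto\bigoplus_u\bigl((L,u),e_{C_U(u)}\bigr)\,,
\]
where $u$ runs over representatives of the conjugacy classes of $U$.
\end{proposition}

\begin{proof}
For a $p'$-group $S$, the orthogonality relations identify $\Lambda\otimes\ch(S)$ with the module of all $\Lambda$-valued class functions. So a morphism $f\colon(L,U)\to(M,V)$ of $\Lambda\calC^\bullet$ is just a family of morphisms $f(v,u)\colon(L,u)\to(M,v)$ of $\Lambda\calP^\bullet$ satisfying condition (i) of Definition~\ref{def Ch}.

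Let $x\in U$ act on $\Sigma_U:=\bigoplus_{u\in U}(L,u)$ through the isomorphisms $\Iso_x\colon(L,u)\to(L,xux^{-1})$, and let $\pi_U\in\End(\Sigma_U)$ be the average of this action. Send $f$ to the matrix $\hat f:=(|V|^{-1}f(v,u))\colon\Sigma_U\to\Sigma_V$. By (\ref{eq conv}), this preserves composition, and it sends the identity to $\pi_U$. By (\ref{eq iso}), condition (i) says that $\hat f$ is invariant under the actions of $V$ and of $U$, that is, $\hat f=\pi_V\hat f\pi_U$. Hence $(L,U)\mapsto(\Sigma_U,\pi_U)$ is fully faithful. Finally, $U$ permutes the summands of $\Sigma_U$ with stabilizers $C_U(u)$, so $(\Sigma_U,\pi_U)$ is the stated direct sum.
\end{proof}

\begin{definition}
For a finite $p$-group $L$, let $\calN_L\subseteq\calF^\Delta_{Rpp_k}$ consist of the functors vanishing on all groups whose Sylow $p$-subgroups embed in $L$. Let $\calN'_L\subseteq\Fun(\overline{R\calP^\Delta})$ consist of the functors vanishing on all pairs $(M,v)$ such that $M$ embeds in $L$. An equivalence between the two functor categories {\em respects $p$-groups} if it matches $\calN_L$ with $\calN'_L$ for every $L$.
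\end{definition}

By Lemma~\ref{lem generation}(b), a functor lies in $\calN_L$ as soon as it vanishes on the systems $(M,V)$ such that $M$ embeds in $L$.

\begin{theorem}\label{thm Lambda}
If $R$ is a $\Lambda$-algebra, there is an $R$-linear equivalence $\calF^\bullet_{Rpp_k}\simeq\Fun(\overline{R\calP^\bullet})$. In the diagonal case it respects $p$-groups.
\end{theorem}

\begin{proof}
For $\Omega\colon(L,u)\to(M,v)$ we have $e_{\langle v\rangle}\circ\Omega=\Omega\circ e_{\langle u\rangle}$, and the kernel of $\Omega\mapsto e_{\langle v\rangle}\circ\Omega$ is the ideal defining $\overline{\Lambda\calP^\bullet}$. So $\overline{\Lambda\calP^\bullet}$ is the full subcategory of $(\Lambda\calP^\bullet)^+$ on the objects $((L,u),e_{\langle u\rangle})$. Since $u\in C_U(u)$, Proposition~\ref{prop split} writes each system as a direct sum of summands of such objects. Conversely, $((L,u),e_{\langle u\rangle})$ is a summand of the system $(L,\langle u\rangle)$. Hence $(\Lambda\calC^\bullet)^+\simeq(\overline{\Lambda\calP^\bullet})^+$. Now extend scalars to $R$ and apply Theorem~\ref{thm all rings}. The last statement holds because both decompositions keep $L$ unchanged.
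\end{proof}

A domain satisfying the hypotheses of \cite{BBY} is a $\Lambda$-algebra, so this contains \cite[Corollary~11.7]{BBY}.

\section{Twisted group algebras}\label{sec twisted}

Throughout this section $L$ is a finite $p$-group and $\Gamma:=\Out(L)$. We describe the part of $\calC^\Delta$ that belongs to $L$ and to no smaller $p$-group.

\begin{lemma}\label{lem factor}
{\rm (a)} An indecomposable bimodule in $T^\Delta(MV,LU)$ with vertex $Q$ factors through a subgroup of $LU$ whose Sylow $p$-subgroup is isomorphic to $Q$.

\smallskip
{\rm (b)} A morphism of $\calC^\Delta$ that factors through $(N,W)$ involves only bisets with stabilizers of order at most $|N|$.
\end{lemma}

\begin{proof}
By (\ref{eq basis}), the bimodule in (a) is induced from a subgroup $K$ of $MV\times LU$ with Sylow $p$-subgroup $Q$. So it factors through the projection of $K$ to $LU$. Part (b) follows from (\ref{eq conv}), since the stabilizers of a composition over $N$ of bifree bisets embed in $N$.
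\end{proof}

\begin{definition}
(a) Let $\calA_L$ be the full subcategory of $\calC^\Delta$ on the systems $(L,U)$, modulo the morphisms involving only bisets with stabilizers of order less than $|L|$. By Lemma~\ref{lem factor}, these are the morphisms that factor through systems with a smaller $p$-group, which may be taken to be a subgroup of $L$.

\smallskip
(b) For a system $(L,U)$, the map $U\to\Gamma$, $u\mapsto\bar u$, has kernel $C_U(L)$ and makes $kU$ a $\Gamma$-graded algebra. For a $p'$-subgroup $H\le\Gamma$ and a $2$-cocycle $\alpha$ of $H$ with values in $k^\times$, the twisted group algebra $k_\alpha H$ is also $\Gamma$-graded. Let $\calB_L$ be the category whose objects are the graded algebras of these two kinds. The group of morphisms from $A$ to $B$ is the Grothendieck group of $\Gamma$-graded $(B,A)$-bimodules, and composition is the tensor product. Let $\calT_L$ be the full subcategory on the algebras $k_\alpha H$.
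\end{definition}

All these categories of bimodules are semisimple, by Maschke's theorem. We write $o(\alpha)$ for the order of the class of $\alpha$ in $H^2(H,k^\times)$.

\begin{lemma}\label{lem graded}
The category $\calA_L$ is isomorphic to the full subcategory of $\calB_L$ on the algebras $kU$.
\end{lemma}

\begin{proof}
The transitive diagonal $(L,L)$-bisets with stabilizers of order $|L|$ are the $\Iso_\gamma$ with $\gamma\in\Gamma$. They compose as in $\Gamma$, and $(v,u)\in V\times U$ acts on them by $\gamma\mapsto\bar v\gamma\bar u^{-1}$. A graded $(kV,kU)$-bimodule $X=\bigoplus_\gamma X_\gamma$ is determined by the representations $X_\gamma$ of the stabilizers for this action, one for each orbit, and these may be chosen freely. So, by (\ref{eq Ch}), the map sending $X$ to the function $(v,u)\mapsto\sum_{\gamma=\bar v\gamma\bar u^{-1}}\chi_{X_\gamma}(v,u)\Iso_\gamma$ is an isomorphism of morphism groups. The space $(Y\otimes_{kV}X)_\gamma$ is the space of $V$-coinvariants of $\bigoplus_{\gamma'\gamma''=\gamma}Y_{\gamma'}\otimes_kX_{\gamma''}$. Taking its character gives (\ref{eq conv}).
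\end{proof}

\begin{lemma}\label{lem clifford}
Let $(L,U)$ be a system and $Z:=C_U(L)$. For an irreducible character $\chi$ of $Z$, let $U_\chi$ be its stabilizer in $U$.

\smallskip
{\rm (a)} There are cocycles $\alpha_\chi$ such that $kU\cong\bigoplus_\chi k_{\alpha_\chi}[U_\chi/Z]$ in $\calB_L^+$, where $\chi$ runs over representatives of the $U$-orbits.

\smallskip
{\rm (b)} One has $o(\alpha_\chi)\le|Z|$, and equality implies that $\chi$ is linear and faithful. If $\chi$ is linear, faithful and $U$-invariant, then $o(\alpha_\chi)=|Z\cap[U,U]|$.

\smallskip
{\rm (c)} Every object $k_\alpha H$ of $\calT_L$ is a summand of $kU'$ for some system $(L,U')$ with $|U'|=|H|\,o(\alpha)$.

\smallskip\noindent
In particular, $\calA_L^+\simeq\calB_L^+\simeq\calT_L^+$.
\end{lemma}

\begin{proof}
(a) This is Clifford theory. Let $i$ be a primitive idempotent of $kZ$ belonging to $\chi$, and let $e$ be the sum of the block idempotents of $kZ$ in the orbit of $\chi$. Then $kUikU=kUe$, so the graded bimodules $kUi$ and $ikU$ give a Morita equivalence between $kUe$ and $ikUi$. For $x\in U$, the component $i(kZx)i$ is zero unless $x\in U_\chi$, and then it is spanned by a unit $a_{\bar x}$ of $ikUi$. So $ikUi$ is a twisted group algebra of $U_\chi/Z$. We let $\alpha_\chi$ be its cocycle, with $a_1=i$.

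(b) The maps $\rho(x)\colon y\mapsto xya_{\bar x}^{-1}$ on $kZi$ form a projective representation of $U_\chi$ with cocycle $\alpha_\chi^{-1}$, and its restriction to $Z$ affords $\chi$. Let $K$ be the kernel of $\det\chi$. Then $x\mapsto(\det\rho(x))^{|Z:K|}$ is a function on $U_\chi/Z$, and its coboundary shows that $o(\alpha_\chi)$ divides $\chi(1)\,|Z:K|$. As $Z/K$ is cyclic, the restriction of $\chi$ to $K$ is a sum of distinct conjugate irreducible characters (\cite[Corollaries~6.17 and~11.22]{Is2}). Hence $\chi(1)\le|K|$. If equality holds, all irreducible characters of $K$ occur, so they are all conjugate to the trivial one, and $K=1$. This proves the first statement. For the second, $\alpha_\chi^j$ is a coboundary if and only if $\chi^j$ extends to a linear character of $U$, that is, if and only if $\chi^j$ is trivial on $Z\cap[U,U]$.

(c) Since $k^\times$ is divisible, we may assume that $\alpha$ takes values in the group of $o(\alpha)$-th roots of unity. Let $U'$ be the corresponding central extension of $H$. Then $k_\alpha H$ is a direct factor of $kU'$. By the Schur--Zassenhaus theorem, $H$ lifts to $\Aut(L)$, and this makes $(L,U')$ a system.
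\end{proof}

Let $A=k_\alpha H$ and $B=k_\beta K$ be objects of $\calT_L$, with standard bases $(a_h)$ and $(b_h)$. Let $X$ be a graded $(B,A)$-bimodule, let $\gamma\in\Gamma$, and set $D:=K\cap{}^\gamma H$. The maps $x\mapsto b_d\,x\,a_{\gamma^{-1}d\gamma}^{-1}$ make $X_\gamma$ a projective representation of $D$ with cocycle $\beta\cdot{}^\gamma\alpha^{-1}$.

\begin{lemma}\label{lem bimodules}
{\rm (a)} The functor $X\mapsto X_\gamma$ is an equivalence from the bimodules supported on $K\gamma H$ to the projective representations of $D$ with this cocycle. If $X$ is supported on $K\gamma H$ and $X_\gamma$ is induced from $D_0\le D$, then $X$ factors through $k_\beta D_0$, and also through $k_\alpha D_0^\gamma$. This applies in particular with $D_0=D$.

\smallskip
{\rm (b)} Suppose that $K={}^\gamma H$, and that $X$ is a tensor product over a twisted group algebra of a group $H'$ with $|H'|<|K|$. Then $X_\gamma$ is a sum of representations induced from proper subgroups of $K$.

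\smallskip
{\rm (c)} Let $Y$ be a graded $(k_{\beta'}K',B)$-bimodule. Suppose that $Y$ is supported on $\gamma'K$ with $K'={}^{\gamma'}K$, or that $X$ is supported on $\gamma H$ with $K={}^\gamma H$. Then $(Y\otimes_BX)_{\gamma'\gamma}\cong Y_{\gamma'}\otimes_kX_\gamma$, with the diagonal action.
\end{lemma}

\begin{proof}
(a) The group $K\times H$ permutes the components of $X$ transitively, with stabilizer isomorphic to $D$. So $X$ is induced from $X_\gamma$. Suppose that $X_\gamma$ is induced from a representation $X_0$ of $D_0$, and let $X'$ be the $(k_\beta D_0,k_\alpha D_0^\gamma)$-bimodule supported on $D_0\gamma$ with $X'_\gamma=X_0$. Transitivity of induction gives $X\cong B\otimes_{k_\beta D_0}X'\otimes_{k_\alpha D_0^\gamma}A$.

(b) If $X$ is the tensor product of $X'$ and $X''$, then $X_\gamma\cong\bigoplus_{\delta\in\Gamma/H'}X'_\delta\otimes_kX''_{\delta^{-1}\gamma}$. The group $K$ permutes the summands, with stabilizers $K\cap{}^\delta H'\neq K$.

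(c) In the analogous decomposition over $\Gamma/K$, only the summand of $\gamma'K$ can be non-zero.
\end{proof}

\section{The simple functors}

In this section $\FF$ is an algebraically closed field of characteristic $q\ge0$, and we fix a ring homomorphism $\ZZ[\mu]\to\FF$. We call a $p'$-group {\em $q$-elementary} if it has the form $C\times E$, where $C$ is cyclic of order non-zero in $\FF$ and $E$ is a $q$-group. For $q\in\{0,p\}$ it is understood that $E=1$. By the theorems of Artin and Brauer (\cite[Theorems~17 and~18]{Se}), if a $p'$-group $H$ is not $q$-elementary, then $1\in\FF\otimes\ch(H)$ is a linear combination of characters induced from proper subgroups.

\begin{remark}\label{rem layers}
We use the standard method of minimal objects (cf.\ \cite[Chapter~4]{Bo}). Restriction to a full subcategory is a bijection from the simple functors not vanishing on it to its own simple functors, up to isomorphism. Suppose that each object of a linear category has a {\em size}, which is a positive integer. The {\em $m$-th layer} is the full subcategory on the objects of size $m$, modulo the morphisms that factor through smaller objects. Restricting a simple functor to the objects of least size on which it does not vanish gives a bijection between the simple functors of the category and the simple functors of its layers.
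\end{remark}

\begin{definition}
A {\em label} is a tuple $(L,u,E,\alpha,V)$, where:
\begin{itemize}
\item $L$ is a finite $p$-group;
\item $u\in\Out(L)$ has order prime to $p$ and non-zero in $\FF$;
\item $E$ is a $q$-subgroup of $C_{\Out(L)}(u)$, with $E=1$ if $q\in\{0,p\}$;
\item $\alpha\in H^2(E,k^\times)$;
\item $V$ is a simple $\FF[N/\langle u\rangle E]$-module, where $N$ is the stabilizer of $(u,E,\alpha)$ in $\Out(L)$.
\end{itemize}
Two labels are {\em isomorphic} if an isomorphism of $p$-groups carries one to the other, up to isomorphism of the modules.
\end{definition}

\begin{theorem}\label{thm simple}
The isomorphism classes of simple objects of $\calF^\Delta_{\FF pp_k}$ are in bijection with the isomorphism classes of labels. The functor $F$ with label $(L,u,E,\alpha,V)$ vanishes on the systems whose $p$-group is smaller than $L$, and it induces a simple functor on $\FF\calB_L$. For $|K|\le|\langle u\rangle E|$, one has $F(k_\beta K)\neq0$ if and only if $K$ and the class of $\beta$ are conjugate in $\Out(L)$ to $\langle u\rangle E$ and the inflation of $\alpha$.
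\end{theorem}

\begin{proof}
{\em Step 1: the layers.} Give the system $(L,U)$ the size $|L|$. By Lemma~\ref{lem factor}, each layer of $\FF\calC^\Delta$ is equivalent to a disjoint union of categories $\FF\calA_L$. By Theorem~\ref{thm all rings}, Remark~\ref{rem layers} and Lemma~\ref{lem clifford}, it suffices to fix $L$ and to classify the simple functors on $\FF\calT_L$.

Give $k_\alpha H$ the size $|H|$, and let $\calT$ be the $m$-th layer of $\FF\calT_L$. By Lemma~\ref{lem bimodules}, the space $\Hom_\calT(k_\alpha H,k_\beta K)$ is a direct sum indexed by the cosets $\gamma H$ with ${}^\gamma H=K$. The summand of $\gamma H$ is the Grothendieck group over $\FF$ of the projective representations of $K$ with cocycle $\beta\cdot{}^\gamma\alpha^{-1}$, modulo those induced from proper subgroups. Composition is induced by $\otimes_k$. In particular, $k_\alpha H$ is zero in $\calT$ unless $H=C\times E$ is $q$-elementary. In that case $H^2(H,k^\times)=H^2(E,k^\times)$, so we may restrict to objects of the form $A=kC\otimes_kk_\alpha E$.

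\smallskip
{\em Step 2: a full functor to a groupoid.} Let $\calG$ be the groupoid whose objects are the triples $(u,E,\alpha)$ as in a label, with $|\langle u\rangle E|=m$. A morphism is a coset $\gamma\langle u\rangle E$ such that $\gamma$ conjugates the source to the target. We define a functor $\Pi\colon\calT\to(\FF\calG)^+$. On objects, set $\Pi(A):=\bigoplus_u(u,E,\alpha)$, where $u$ runs over the generators of $C$.

Let $B=kC'\otimes_kk_\beta E'$, and let $X$ be a $(B,A)$-bimodule supported on $\gamma H$, where ${}^\gamma H=C'\times E'$. Then $X_\gamma$ restricts to an ordinary representation of $C'$. Let $t_u(X)\in\FF$ be the image of its character value at ${}^\gamma u$. Since $kC$ is central in $A$, this depends only on the coset $\gamma H$.

If $X_\gamma$ is irreducible, it is the tensor product of a linear character $\lambda$ of $C'$ and an irreducible projective representation $X'$ of $E'$, and
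\[
t_u(X)=\lambda({}^\gamma u)\dim X'\,.
\]
The degree $\dim X'$ divides $|E'|$, and it can be $1$ only if $\beta$ and ${}^\gamma\alpha$ are cohomologous. So $t_u(X)=0$ unless $\gamma H$ is a morphism $(u,E,\alpha)\to({}^\gamma u,E',\beta)$ of $\calG$. We let $\Pi(X)$ have the component $t_u(X)\cdot\gamma H$ between these two objects, for each $u$, and no other components.

Suppose that $X_\gamma$ is induced from a proper subgroup $C_0\times E_0$. Then $t_u(X)=0$, because either ${}^\gamma u\notin C_0$ or $q$ divides $|E':E_0|$. So $\Pi$ is well defined on $\calT$. It is a functor by Lemma~\ref{lem bimodules}(c). It is full: when $\beta$ and ${}^\gamma\alpha$ are cohomologous, we can take $X'$ of degree $1$ and $\lambda$ arbitrary, and the $\lambda$ span all $\FF$-valued functions on $C'$. Finally, every object of $\calG$ is a summand of some $\Pi(A)$. Writing $J$ for the kernel of $\Pi$, we obtain $(\calT/J)^+\simeq(\FF\calG)^+$.

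\smallskip
{\em Step 3: the kernel acts trivially on simple functors.} The algebra $\End_\calT(A)$ is graded by the finite group $W:=N_\Gamma(H)/H$, and $J(A,A)$ is a graded ideal. The identity component of the algebra is a quotient of $\FF\otimes\ch(C)\otimes\ch(E)$. Here $\FF\otimes\ch(C)$ is the algebra of functions on $C$, and the functions vanishing on all generators are combinations of characters induced from proper subgroups. So the identity component is a quotient of $\prod_u\FF\otimes\ch(E)$, and on it $\Pi$ is given by the degree map on each factor. The algebra $\FF\otimes\ch(E)$ is local, since $E$ is a $q$-group (\cite[\S11.4]{Se}). Hence the identity component $J_1$ of $J(A,A)$ is nilpotent, say $J_1^r=0$. In a product of $r|W|$ homogeneous elements of $J(A,A)$, some $r+1$ initial subproducts, counting the empty one, have the same degree. The product then contains $r$ consecutive blocks lying in $J_1$, so it is zero. Thus $J(A,A)$ is nilpotent.

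Let $F$ be a simple functor on $\calT$, and suppose that $ja\neq0$ for some $j\in J(A,B)$ and $a\in F(A)$. By simplicity there is $g\colon B\to A$ with $gja=a$, which contradicts the nilpotence of $gj$. So the simple functors on $\calT$ are those on $\FF\calG$. These are given by an isomorphism class of objects $(u,E,\alpha)$ and a simple module for its automorphism group $N/\langle u\rangle E$. The remaining assertions hold by construction.
\end{proof}

For a $\DD$-pair $(L,u)$, coprime action identifies $C_{\Out(L)}(\bar u)/\langle\bar u\rangle$ with the group $\Out(L,u)$ of \cite{BY2}. For $q\in\{0,p\}$ we therefore recover the parametrizations of \cite{BY2} and \cite{BY3}.

The {\em essential algebra} $\calE_R(G)$ is the quotient of $R\otimes T^\Delta(G,G)$ by the morphisms that factor through groups of smaller order.

\begin{definition}\label{def essential}
A system $(L,U)$ is {\em $R$-essential} if:

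\smallskip
(i) $U$ is cyclic, or is the direct product of a cyclic group and a $q$-group for some prime $q$ that is not invertible in $R$;

\smallskip
(ii) $C_U(L)$ is a cyclic subgroup of $Z(U)\cap[U,U]$.
\end{definition}

\begin{theorem}\label{thm essential}
For every $R$ and every finite group $G$, one has $\calE_R(G)\neq0$ if and only if $G\cong L\rtimes U$ for an $R$-essential system $(L,U)$.
\end{theorem}

\begin{proof}
The $R$-module $\calE_R(G)=R\otimes\calE_\ZZ(G)$ is finitely generated. So it is non-zero if and only if $\calE_\FF(G)\neq0$ for the algebraic closure $\FF$ of some residue field of $R$. We may therefore assume that $R=\FF$, and then (i) says that $U$ is $q$-elementary. By Remark~\ref{rem layers}, $\calE_\FF(G)\neq0$ if and only if $G$ has minimal order among the groups on which some simple functor $F$ does not vanish.

Let $F$ have label $(L,u,E,\alpha,V)$, set $H:=\langle u\rangle E$, and let $G$ be of minimal order with $F(G)\neq0$. By Lemma~\ref{lem generation}, $G=MU$ for a system $(M,U)$. Moreover $U$ is $q$-elementary, by Lemma~\ref{lem generation}(a) and inflation from $U$ of the induction formula recalled above. Since $F$ is simple, some indecomposable bimodule from $G$ to a system with $p$-group $L$ acts non-trivially on $F$. By Lemma~\ref{lem factor}(a) and the minimality of $G$, its vertices are isomorphic to $M$, so $M$ embeds in $L$. As $F$ vanishes on systems with a smaller $p$-group, we may assume that $M=L$.

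Set $Z:=C_U(L)$. By Lemma~\ref{lem clifford}(a), there is $\chi$ such that $F(k_\beta K)\neq0$ for $K:=U_\chi/Z$ and $\beta:=\alpha_\chi$. By simplicity, some bimodule from $k_\beta K$ to $k_\alpha H$, supported on one double coset $H\gamma K$, acts non-trivially. By Lemma~\ref{lem bimodules}(a), it factors through $k_\beta D$, where $D=K\cap H^\gamma$. So $F(k_\beta D)\neq0$, and Theorem~\ref{thm simple} shows that $(D,\beta|_D)$ is conjugate to $(H,\alpha)$. Hence $|K|\ge|H|$ and $o(\beta)\ge o(\alpha)$. With Lemma~\ref{lem clifford}(b), this gives
\[
|U|\ge|K|\,|Z|\ge|K|\,o(\beta)\ge|H|\,o(\alpha)\,.
\]
By Lemma~\ref{lem clifford}(c), $F$ does not vanish on a group of order $|L|\,|H|\,o(\alpha)$. So equality holds throughout, and
\begin{equation}\label{eq minimal}
|G|=|L|\,|H|\,o(\alpha)\,.
\end{equation}
In particular $U_\chi=U$ and $o(\alpha_\chi)=|Z|$. By Lemma~\ref{lem clifford}(b), the character $\chi$ is linear and faithful, and $Z\le[U,U]$. Since $\chi$ is also $U$-invariant, $Z$ is cyclic and central. Thus $(L,U)$ is $\FF$-essential.

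Conversely, let $(L,U)$ be $\FF$-essential, and let $\chi$ be a faithful linear character of $Z:=C_U(L)$. Then $H:=U/Z$ is $q$-elementary, say $H=\langle u\rangle\times E$, and $\alpha:=\alpha_\chi$ has order $|Z|$. By Lemma~\ref{lem clifford}(a), the simple functor with label $(L,u,E,\alpha,\FF)$ does not vanish on $LU$. By (\ref{eq minimal}), $LU$ has minimal order with this property.
\end{proof}

For example, let $p$ be odd, and let $Q_8$ act on $C_p\times C_p$ through its quotient $C_2\times C_2$ by sign changes. This system is $\ZZ$-essential. So, over $\ZZ$, one needs both non-cyclic groups and non-faithful actions.

\section{The main theorem}

It remains to prove a converse to Theorem~\ref{thm Lambda}. We first look at $\overline{R\calP^\Delta}$ itself. By the composition formula \cite[Proposition~6.9]{BBY}, a transitive diagonal biset is a composition $\Ind\circ\Iso\circ\Res$ through a pair whose $p$-group is isomorphic to its stabilizer. Let $\calA'_L$ be the full subcategory of $\overline{R\calP^\Delta}$ on the pairs $(L,u)$, modulo the bisets with stabilizers of order less than $|L|$. As for $\calA_L$, these span the morphisms that factor through proper subgroups of $L$. The morphisms from $(L,u)$ to $(L,v)$ in $\calA'_L$ have as a basis the cosets $\gamma\langle\bar u\rangle$ in $\Out(L)$ with ${}^\gamma\bar u=\bar v$. Hence $\Fun(\calA'_L)$ is the module category of
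\begin{equation}\label{eq top}
\prod_{\bar u}R\bigl[C_{\Out(L)}(\bar u)/\langle\bar u\rangle\bigr]\,,
\end{equation}
where $\bar u$ runs over the $p'$-elements of $\Out(L)$ up to conjugacy.

The next lemma is a variant of a known splitting of bifree double Burnside algebras by means of marks, cf.\ \cite{BD}.

\begin{lemma}\label{lem p invertible}
If $p$ is invertible in $R$, then $\Fun(\overline{R\calP^\Delta})$ is equivalent to the product of the module categories of the group algebras $R\Out(L,u)$, where $(L,u)$ runs over the $\DD$-pairs up to isomorphism.
\end{lemma}

\begin{proof}
For a $u$-invariant subgroup $X\le L$ and an $(L,u)$-set $\Omega$, let $\phi_X(\Omega)$ be the number of points fixed by $X$ and by $u$. The $u$-fixed points of $L/Y$ form the set $L^u/Y^u$. So $\phi_X(L/Y)=0$ unless $X$ is $L^u$-conjugate to a subgroup of $Y$, and $\phi_Y(L/Y)$ is a power of $p$. Thus the $\phi_X$ identify $\ZZ[1/p]\otimes B(L,u)$ with a product of copies of $\ZZ[1/p]$. Let $\sum_Ya_Y[L/Y]$ be the element with $\phi_L=1$ and $\phi_X=0$ for all $X<L$. Then $a_L=1$. Set
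\[
\epsilon:=\sum_Ya_Y[(L\times L)/\Delta(Y)]\,.
\]

Let $X<L$ be $u$-invariant. The $u$-stable $X$-orbits of $L/Y$ are the $X/(X\cap{}^lY)$ with $l\in X^u\backslash L^u/Y^u$. Passing to their union does not change $\phi_{X'}$ for $X'\le X$. Hence $\sum_Ya_Y\sum_l[X/(X\cap{}^lY)]=0$. By \cite[Proposition~6.9]{BBY}, it follows that
\[
\Res^{(L,u)}_{(X,u)}\circ\,\epsilon=\sum_Ya_Y\sum_l[(X\times L)/\Delta(X\cap{}^lY)]=0\,.
\]
Symmetrically, $\epsilon\circ\Ind_{(X,u)}^{(L,u)}=0$. So $\epsilon$ annihilates, on either side, every transitive diagonal biset with stabilizer of order less than $|L|$. As $1-\epsilon$ is a combination of such bisets, $\epsilon$ is idempotent. By induction on $|L|$, the objects $((L,u),\epsilon)$ generate $(\overline{R\calP^\Delta})^+$. There are no non-zero morphisms between two of them unless the pairs are isomorphic. The endomorphism ring of $((L,u),\epsilon)$ is that of $(L,u)$ in $\calA'_L$, which is $R\Out(L,u)$.
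\end{proof}

\begin{proposition}\label{prop char q}
If a prime $q\neq p$ is not invertible in $R$, there is no $R$-linear equivalence between $\calF^\Delta_{Rpp_k}$ and $\Fun(\overline{R\calP^\Delta})$.
\end{proposition}

\begin{proof}
Choose a homomorphism from $R$ to an algebraically closed field $\FF$ of characteristic $q$. A functor over $\FF$ is a functor over $R$ with an action of $\FF$ extending that of $R$. So an equivalence over $R$ would induce one over $\FF$.

The Cartan matrix of a finite group algebra is positive definite. By Lemma~\ref{lem p invertible}, the category $\Fun(\overline{\FF\calP^\Delta})$ therefore has the following property: if $P_1$ and $P_2$ are finitely generated projective objects and the four numbers $\dim\Hom(P_i,P_j)$ are equal, then $P_1\cong P_2$. We show that $\calF^\Delta_{\FF pp_k}$ does not.

Let $H:=C_q\times C_q$ act faithfully on a $p$-group $L$, for instance on $\FF_pH$. Let $\tilde H$ be a non-abelian group of order $q^3$, acting on $L$ through $\tilde H/Z(\tilde H)\cong H$. Consider the objects
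\[
x_1:=(L,\tilde H)\oplus(L,1)\qquad\text{and}\qquad x_2:=\bigoplus_C(L,C)
\]
of $(\calC^\Delta)^+$, where $C$ runs over the $q+1$ subgroups of order $q$ of $H$.

The group $\tilde H$ has $q$ central elements. Its other conjugacy classes are the preimages of the elements $h\neq1$ of $H$, and the corresponding centralizers map onto $\langle h\rangle$. Set $y:=\bigoplus_{h\neq1}((L,h),e_{\langle h\rangle})$. Over $\CC$, Proposition~\ref{prop split} gives
\[
x_1\cong((L,1),e_H)^{\oplus q}\oplus((L,1),e_1)\oplus y\qquad\text{and}\qquad x_2\cong\bigoplus_C((L,1),e_C)\oplus y\,.
\]
The $\CC H$-modules $\CC^q\oplus\CC H$ and $\bigoplus_C\CC[H/C]$ are isomorphic: both contain the trivial character $q+1$ times and every other irreducible character once. So $x_1\cong x_2$ over $\CC$, and the four free abelian groups $\Hom(x_i,x_j)$ have the same rank.

Hence the functors $P_i$ represented by $x_i$ over $\FF$ satisfy the numerical condition. But $(L,\tilde H)$ is $\FF$-essential. By Theorem~\ref{thm essential}, it is not a summand of a direct sum of smaller groups, so $P_1\not\cong P_2$.
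\end{proof}

We now need a theorem of Bryant and Kov\'acs (\cite[Theorem~1]{BrKo}): every linear group of dimension at least $2$ over $\FF_p$ is the group induced by $\Aut(L)$ on the Frattini quotient of some finite $p$-group $L$. The kernel of this action is a $p$-group. So every finite group is the quotient of $\Out(L)$ by a normal $p$-subgroup, for infinitely many $L$.

\begin{proposition}\label{prop roots}
Suppose that $R$ is a $\ZZ_{(p)}$-algebra, and that there is an $R$-linear equivalence $\calF^\Delta_{Rpp_k}\simeq\Fun(\overline{R\calP^\Delta})$ that respects $p$-groups. Then $\Phi_n$ has a root in $R$ for every positive integer $n$ prime to $p$.
\end{proposition}

\begin{proof}
Choose $L$ such that $\Gamma=\Out(L)=O_p(\Gamma)\rtimes C$ with $C$ cyclic of order $n$. The objects of $\bigcap_{X<L}\calN_X$ are the functors on $R\calC^\Delta$ modulo the morphisms that factor through proper subgroups of $L$. The full subcategory of this quotient on the systems $(L,U)$ is $R\calA_L$, and $\calN_L$ consists of the functors vanishing on it. So the Serre quotient $(\bigcap_{X<L}\calN_X)/\calN_L$ is $\Fun(R\calA_L)\simeq\Fun(R\calT_L)$. The same argument applies to the $\calN'_X$, and we obtain $\Fun(R\calT_L)\simeq\Fun(\calA'_L)$.

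For $d\mid n$, let $C_d\le C$ have order $d$, and set $W_d:=C_\Gamma(C_d)/C_d$. Every $p'$-subgroup of $\Gamma$ is conjugate to some $C_d$. Since $\Gamma/O_p(\Gamma)$ is abelian, distinct elements of $C$ are not conjugate in $\Gamma$, and $N_\Gamma(C_d)=C_\Gamma(C_d)$. So (\ref{eq top}) is the algebra $\prod_{d\mid n}(RW_d)^{\varphi(d)}$.

Cyclic groups have trivial Schur multiplier, so every object of $\calT_L$ is isomorphic to some $kC_d$. Let $\epsilon_d\in\ZZ_{(p)}\otimes\ch(C_d)$ be the characteristic function of the set of generators of $C_d$. It cuts out the factor $\ZZ_{(p)}[x]/(\Phi_d)$ of $\ZZ_{(p)}[x]/(x^d-1)$. It vanishes on proper subgroups, and $1-\epsilon_d$ is a combination of characters induced from proper subgroups. View $\epsilon_d$ as an endomorphism of $kC_d$ supported on $C_d$. By Lemma~\ref{lem bimodules}(a) and induction on $d$, the objects $(kC_d,\epsilon_d)$ generate. By Lemma~\ref{lem bimodules}(c), there are no non-zero morphisms between distinct ones, and their endomorphism rings are the group rings $(R[x]/(\Phi_d))W_d$. Let $Z_d$ be the centre of $RW_d$. Morita equivalent algebras have isomorphic centres, so there is an isomorphism of $R$-algebras
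\[
\prod_{d\mid n}Z_d[x]/(\Phi_d)\cong\prod_{d\mid n}Z_d^{\varphi(d)}\,.
\]

Both sides are free of finite rank, with integer structure constants. So the isomorphism is defined over a finitely generated subring of $R$, which is a finite product of connected noetherian rings. In looking for a root of $\Phi_n$, we may thus assume that $R$ is connected and noetherian. Write each $Z_d$ as a finite product of connected rings $Z$. The algebra $Z[x]/(\Phi_d)$ is free of rank $\varphi(d)$ over $Z$. So it has at most $\varphi(d)$ connected factors, with equality only if each of them is $Z$. Counting connected factors on both sides forces equality everywhere. Hence $\Phi_n$ has a root in $Z_n$, and the augmentation maps it to a root in $R$.
\end{proof}

\begin{theorem}\label{thm main}
Let $R$ be a non-zero commutative ring.

\smallskip
{\rm (a)} There are $R$-linear equivalences
\[
\calF^\Delta_{Rpp_k}\simeq\Fun(R\calC^\Delta)\qquad\text{and}\qquad\calF_{Rpp_k}\simeq\Fun(R\calC)\,.
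\]
They remain valid if one keeps only the $R$-essential systems. When $R$ is a $\ZZ_{(p)}$-algebra, these are the systems $(L,\langle u\rangle)$ for the $\DD$-pairs $(L,u)$.

\smallskip
{\rm (b)} The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] There is an $R$-linear equivalence $\calF^\Delta_{Rpp_k}\simeq\Fun(\overline{R\calP^\Delta})$ that respects $p$-groups.
\item[{\rm (ii)}] For every positive integer $n$ prime to $p$, the ring $R$ contains $1/n$ and a root of $\Phi_n$.
\item[{\rm (iii)}] There is a ring homomorphism $\Lambda\to R$.
\end{itemize}
If they hold, then also $\calF_{Rpp_k}\simeq\Fun(\overline{R\calP})$.

\smallskip
{\rm (c)} If $R$ is not a $\ZZ_{(p)}$-algebra, there is no $R$-linear equivalence between $\calF^\Delta_{Rpp_k}$ and $\Fun(\overline{R\calP^\Delta})$.
\end{theorem}

\begin{proof}
By induction on the order, the groups with non-zero essential algebra generate $Rpp_k^\Delta$, hence also $Rpp_k$. So (a) follows from Theorems~\ref{thm all rings} and~\ref{thm essential}. Part (c) is Proposition~\ref{prop char q}.

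In (b), Propositions~\ref{prop char q} and~\ref{prop roots} show that (i) implies (ii). Theorem~\ref{thm Lambda} shows that (iii) implies (i), and gives the last assertion. Now assume (ii). The ring $\Lambda$ is the union of a chain of rings $\Lambda_n:=\ZZ_{(p)}[\zeta_n]\cong\ZZ_{(p)}[x]/(\Phi_n)$, each of which maps to $R$. It suffices to extend a given homomorphism $\phi\colon\Lambda_n\to R$ to $\Lambda_m$, for $n\mid m$. Choose any $\psi\colon\Lambda_m\to R$. The factors of $\Phi_n=\prod_a(x-\psi(\zeta_n^a))$ are pairwise comaximal, since $n$ is invertible. So $R=\prod_aR_a$, with $\phi(\zeta_n)=\psi(\zeta_n^a)$ in $R_a$. On $R_a$, compose $\psi$ with an automorphism of $\Lambda_m$ that sends $\zeta_n$ to $\zeta_n^a$. This gives the required extension.
\end{proof}

\begin{remark}\label{rem Q}
The compatibility condition in (b)(i) is needed, because over $\QQ$ the two categories are equivalent by accident. Indeed, both are semisimple, as one sees by extending scalars to $\CC$ and applying Theorem~\ref{thm Lambda} and Lemma~\ref{lem p invertible}. Both have countably many simple objects. In the layers of $\QQ\calT_L$ only the objects $kC$ with $C$ cyclic survive, and their endomorphism algebras are spanned by finite groups of invertible bimodules. So, on both sides, the endomorphism ring of a simple object has the form $\End_{\QQ H}(V)$, for a finite group $H$ and a simple $\QQ H$-module $V$. By the theorem of Bryant and Kov\'acs, every such division algebra occurs infinitely often on both sides, already for $C=1$ and $u=1$. Matching the simple objects accordingly gives an equivalence, which cannot respect $p$-groups by (b). It extends to all $\QQ$-algebras. We do not know whether equivalences that ignore the $p$-groups also exist over the remaining $\ZZ_{(p)}$-algebras, such as $\FF_p$.
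\end{remark}

\begin{thebibliography}{BrKo}

\bibitem[BBY]{BBY} R.~Boltje, S.~Bouc and D.~Y\i lmaz, The $\DD$-pair biset category, arXiv:2608.11780 (2026).

\bibitem[BC]{BC} R.~Boltje and O.~Co\c skun, Fibered biset functors, {\em Adv. Math.} 339 (2018), 540--598.

\bibitem[BD]{BD} R.~Boltje and S.~Danz, A ghost ring for the left-free double Burnside ring and an application to fusion systems, {\em Adv. Math.} 229 (2012), 1688--1733.

\bibitem[BK]{BK} R.~Boltje and B.~K\"ulshammer, Explicit and canonical Dress induction, {\em Algebr. Represent. Theory} 8 (2005), 731--746.

\bibitem[BM]{BM} R.~Boltje and N.~Monteiro, The ring of perfect $p$-permutation bimodules for blocks with cyclic defect groups, arXiv:2408.04134 (2024).

\bibitem[Bo]{Bo} S.~Bouc, {\em Biset functors for finite groups}, Lecture Notes in Mathematics 1990, Springer, 2010.

\bibitem[BY1]{BY1} S.~Bouc and D.~Y\i lmaz, Diagonal $p$-permutation functors, {\em J. Algebra} 556 (2020), 1036--1056.

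\bibitem[BY2]{BY2} S.~Bouc and D.~Y\i lmaz, Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks, {\em Adv. Math.} 411 (2022), 108799.

\bibitem[BY3]{BY3} S.~Bouc and D.~Y\i lmaz, Diagonal $p$-permutation functors in characteristic $p$, arXiv:2411.05700 (2024).

\bibitem[BrKo]{BrKo} R.~M.~Bryant and L.~G.~Kov\'acs, Lie representations and groups of prime power order, {\em J. London Math. Soc.} (2) 17 (1978), 415--421.

\bibitem[Du]{Du} M.~Ducellier, {\em Foncteurs de $p$-permutation}, PhD thesis, Universit\'e de Picardie, 2015.

\bibitem[Is1]{Is1} I.~M.~Isaacs, {\em Finite group theory}, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.

\bibitem[Is2]{Is2} I.~M.~Isaacs, {\em Character theory of finite groups}, Academic Press, 1976.

\bibitem[Lu]{Lu} G.~Lusztig, Leading coefficients of character values of Hecke algebras, {\em Proc. Sympos. Pure Math.} 47, Part 2 (1987), 235--262.

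\bibitem[Os]{Os} V.~Ostrik, Module categories over the Drinfeld double of a finite group, {\em Int. Math. Res. Not.} 2003, no.~27, 1507--1520.

\bibitem[Se]{Se} J.-P.~Serre, {\em Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}

\end{document}
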